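\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Maximal Holevo quantity of $SU(2)$-invariant states of spin-$j$ and spin-1 systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Holevo quantity, maximized over all generalized measurements on the spin-1 subsystem, for every $SU(2)$-invariant state of a spin $j$ and a spin 1. In contrast to a measured spin $\frac12$, the result depends on the measurement. For every $j\neq\frac32$ we prove that one of two fixed measurements is optimal: a measurement by spin coherent states, or the von Neumann measurement in a basis of states with zero mean spin. This gives closed formulas for the classical correlation, the quantum discord, and the minimum output entropy of all $SU(2)$-covariant channels from spin 1 to spin $j$. The case $j=\frac32$ is a true exception, since there an intermediate measurement is strictly better on an open set of states. We also give a lower bound on the advantage of the coherent-state measurement over all von Neumann measurements.
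\end{abstract}
\maketitle

\section{Introduction}

The Holevo quantity limits the classical information that can be read from an ensemble of quantum states \cite{holevo}. A bipartite state $\rho$ and a positive operator valued measure (POVM) $\{M_i\}$ on the subsystem $B$ prepare an ensemble on $A$, with $p_i\rho_{A|i}=\tr_B[(I\otimes M_i)\rho]$. Its Holevo quantity and the maximum of this quantity are
\begin{equation}
\chi\{\rho|\{M_i\}\}=S(\rho_A)-\sum_ip_iS(\rho_{A|i}),\qquad
C(\rho)=\max_{\{M_i\}}\chi\{\rho|\{M_i\}\}.
\end{equation}
Here $S(Q)=-\tr Q\log Q$ for any $Q\ge0$, and logarithms are natural. The maximum $C(\rho)$ is the classical correlation of $\rho$, and the mutual information minus $C(\rho)$ is the quantum discord \cite{hv,oz}.

A state of two spins is $SU(2)$-invariant if it commutes with the total spin, as do the thermal states of isotropic Hamiltonians \cite{schliemann}. For a spin $j$ coupled to a spin $\frac12$, Wang, Ge, Fei and Wang \cite{wgfw} calculated the Holevo quantity of projective measurements on the spin $\frac12$, and \c{C}akmak and Gedik \cite{cg} calculated the discord. No optimization arises there, because all pure states of a spin $\frac12$ are related by rotations. The recent additivity theorem for channels with a qubit input \cite{qubit} settles that case for many copies as well.

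The pure states of a spin 1 form a continuum of inequivalent orbits, and its measurements are correspondingly richer \cite{rmc}. For invariant $(2j+1)\otimes3$ states, separability \cite{breuer}, the relative entropy of entanglement \cite{ww} and the local quantum uncertainty \cite{faizi} have been studied. The known results on $C(\rho)$ are mostly phrased in terms of the minimum output entropy of covariant channels. The theorem of Lieb and Solovej \cite{ls} shows that coherent states are optimal for the two states of largest and smallest total spin. Chang, Kim, Kwak, Lee and Youn \cite{chang} solved the case $j=1$, where coherent states are not always optimal. Aschieri, Ruba and Solovej \cite{ars} obtained approximations for large $j$, and reported numerically that coherent states can fail for small input dimension. To our knowledge, no exact solution for the whole family was available for any $j>1$.

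In this paper we solve the problem for all $j\ge1$ and all invariant states. The main step is to show that the conditional entropy is a concave function of the squared mean spin of the measured vector. This holds for all states when $j$ is an integer. For half-integer $j$ it can fail, and a separate estimate is needed.

\section{Maximal Holevo quantity of $SU(2)$-invariant states}

Let $\vec J$ be the spin-$j$ operator on $A$, with $j\ge1$, and let $\vec K$ be the spin-1 operator on $B$. Put $n=j+\frac12$. Every invariant state has the form
\begin{equation}\label{state}
\rho=\sum_{L=j-1}^{j+1}r_L\Pi_L,\qquad r_L=\frac{F_L}{2L+1},\qquad F_L\ge0,\qquad\sum_LF_L=1,
\end{equation}
where $\Pi_L$ projects onto total spin $L$.

On $B$ we use the Cartesian basis $e_x,e_y,e_z$, in which $(K_\gamma)_{\alpha\beta}=-i\epsilon_{\gamma\alpha\beta}$. The operator $X=\vec J\cdot\vec K$ has blocks $X_{\alpha\beta}=-[J_\alpha,J_\beta]$, and $(X^2)_{\alpha\beta}=j(j+1)\delta_{\alpha\beta}-J_\beta J_\alpha$. Hence $Y=j(j+1)-X^2-X/2$ has blocks $\frac12\{J_\alpha,J_\beta\}$. Since $X=j,-1,-j-1$ for $L=j+1,j,j-1$, we can write $3\rho=t+aX+bY$, where
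\begin{equation}\label{pos}
3r_{j+1}=t+j(a+\tfrac b2),\quad 3r_j=t-a+b(j^2+j-\tfrac12),\quad 3r_{j-1}=t-(j+1)(a+\tfrac b2).
\end{equation}
Solving for the parameters gives
\begin{equation}\label{tab}
\begin{gathered}
t=\frac{3[(j+1)r_{j+1}+jr_{j-1}]}{2j+1}\ge0,\qquad
b=\frac{3}{j(j+1)}\Big[r_j-\frac{jr_{j+1}+(j+1)r_{j-1}}{2j+1}\Big],\\
a=\frac{3(r_{j+1}-r_{j-1})}{2j+1}-\frac b2 .
\end{gathered}
\end{equation}

A phase makes the real and imaginary parts of a unit vector $\psi\in\mathbb C^3$ orthogonal. A rotation then brings it to $\cos\theta\,e_x+i\sin\theta\,e_y$ with $0\le\theta\le\pi/4$. Its orbit is labelled by
\[
u=|\langle\psi|\vec K|\psi\rangle|^2=1-|\psi^T\psi|^2=\sin^22\theta\in[0,1].
\]
The vectors with $u=1$ are the coherent states. Those with $u=0$ are called nematic. Both marginals of $\rho$ are maximally mixed, so the outcome $\psi$ leaves $A$ in the state $3\langle\psi|\rho|\psi\rangle$. Up to a rotation this state is
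\begin{equation}\label{sigma}
\sigma_u=t+a\sqrt u\,J_z+b\,(\cos^2\theta\,J_x^2+\sin^2\theta\,J_y^2).
\end{equation}
Write $E(u)=S(\sigma_u)$.

\medskip
{\sf [Lemma 1]} $C(\rho)=\log(2j+1)-\min_{0\le u\le1}E(u)$.

{\it Proof.} By concavity of the entropy it suffices to consider POVMs of rank one. For these, $\chi$ is $\log(2j+1)$ minus an average of values of $E$. Conversely, for any $\theta$ the six operators
\begin{equation}\label{povm}
\tfrac12|\phi\rangle\langle\phi|,\qquad \phi=\cos\theta\,e_\alpha\pm i\sin\theta\,e_\beta,\qquad(\alpha,\beta)=(x,y),(y,z),(z,x),
\end{equation}
sum to the identity, and each outcome gives the entropy $E(\sin^22\theta)$. $\Box$
\medskip

The operator (\ref{sigma}) is a Lipkin--Meshkov--Glick Hamiltonian, and in general its eigenvalues have no closed form. We work with the determinant $P(u)=\det(\sigma_u+\tau)$, $\tau>0$, instead. Since $\tr\sigma_u$ does not depend on $u$, integrating $\log(x+\tau)$ over $\tau$ gives
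\begin{equation}\label{int}
E(u)-E(0)=\int_0^\infty\log\frac{P(u)}{P(0)}\,d\tau .
\end{equation}
Representations of this kind are used in \cite{jm}. In particular, $E$ is concave if $\log P$ is concave in $u$ for every $\tau>0$.

Let $s=\sqrt u$ and $c=\sqrt{1-u}$. The bracket in (\ref{sigma}) equals $\frac12(J_x^2+J_y^2)+\frac c4(J_+^2+J_-^2)$. For $u<1$, conjugate by $e^{\eta J_z}$ with $e^{2\eta}=(1+s)/c$. (Such non-unitary rotations are used for this model in \cite{unanyan}.) This replaces $cJ_\pm^2$ by $(1\pm s)J_\pm^2$, so $\sigma_u$ is similar to
\[
t+bJ_x^2+s\big(aJ_z+\tfrac{ib}2\{J_x,J_y\}\big).
\]
In the eigenbasis of $J_x$ this matrix is tridiagonal. Thus $P(u)$ is a tridiagonal determinant with diagonal entries $d_m$, in which the two entries joining $m=k-\frac12$ and $m=k+\frac12$ have product $uw_k$, where
\begin{equation}\label{dw}
d_m=\tau+t+bm^2>0,\qquad w_k=\tfrac14(n^2-k^2)(a^2-b^2k^2).
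\end{equation}
By continuity this also holds at $u=1$.

Let $m_0=0$ for integer $j$ and $m_0=\frac12$ otherwise. Put $v_m=w_{m+1/2}$ for $m>0$ and $v_0=2w_{1/2}$. Note that $v_j=0$. Define
\begin{equation}\label{rec}
T_{j+1}=1,\qquad T_m=d_mT_{m+1}-uv_mT_{m+2}\quad(m_0\le m\le j).
\end{equation}
For $m>0$, $T_m$ is the determinant of the block with indices $m,\dots,j$. Expanding at the centre and using the symmetry $m\to-m$, we obtain
\begin{equation}\label{fact}
P=T_0T_1\quad(j\text{ integer}),\qquad
P=T_{1/2}^2-uw_0T_{3/2}^2\quad(j\text{ half-integer}).
\end{equation}

The next lemma uses the fact that the sequence $v_m$ changes sign at most once.

\medskip
{\sf [Lemma 2]} Let $t,a,b$ be real numbers such that $\sigma_u\ge0$ for all $u\in[0,1]$. If $j$ is an integer, or $|a|\ge|b|$, or $a=0$, then $E$ is concave on $[0,1]$.

{\it Proof.} Let $q\ge m_0$ be the first index with $v_q\le0$. Then $v_m>0$ for $m<q$ and $v_m\le0$ for $m\ge q$. Put $R_m=T_{m+1}/T_m$ and $R_{j+1}=0$, so that $1/R_m=d_m-v_m\,uR_{m+1}$. We show that every $T_m$ is positive and log-concave on $[0,1]$.

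First let $m\ge q$. Only the products of opposite entries enter a tridiagonal determinant. Hence $T_m=d_m\cdots d_j\det(I+sB)$ for a real antisymmetric tridiagonal matrix $B$, and Cramer's rule gives $R_m=d_m^{-1}[(I+sB)^{-1}]_{11}$. By antisymmetry,
\begin{equation}\label{stieltjes}
T_m=d_m\cdots d_j\det(I+uB^TB)^{1/2},\qquad
R_m=\frac{[(I+uB^TB)^{-1}]_{11}}{d_m}=\sum_i\frac{c_i}{1+\lambda_iu},
\end{equation}
with $c_i,\lambda_i\ge0$. So $T_m$ is positive and log-concave, $uR_m$ is nondecreasing and concave, and $u^2R_m$ is convex.

Next we check positivity for $m<q$. All $T_m$ are positive at $u=0$. Since $P>0$ and $w_0\ge0$, Eq.~(\ref{fact}) shows that $T_{m_0}$ has no zero in $[0,1]$. Suppose that some other $T_m$ has one. Take the smallest such zero, and the largest $m$ for which $T_m$ vanishes there. At that point $T_{m-1}=-uv_{m-1}T_{m+1}<0$, which contradicts continuity.

If $q>m_0$, then
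\[
T_{q-1}=T_{q+1}\big[d_{q-1}(d_q+|v_q|\,uR_{q+1})-uv_{q-1}\big].
\]
The bracket is positive and concave, so $T_{q-1}$ is log-concave. To continue, let $\mathcal K$ be the class of smooth functions $g$ on $[0,1]$ with $g\ge0$, $g'\ge0$ and $(ug)''\ge0$. It contains all nonnegative, nondecreasing, convex smooth functions. If $g\in\mathcal K$, then $g^2\in\mathcal K$. If in addition $g<1$, then $1/(1-g)\in\mathcal K$. These two facts follow from
\[
(ug^2)''=2g(ug)''+2ug'^2,\qquad
\Big(\frac{u}{1-g}\Big)''=\frac{(ug)''}{(1-g)^2}+\frac{2ug'^2}{(1-g)^3}.
\]
By (\ref{stieltjes}), $uR_q\in\mathcal K$, and therefore $R_{q-1}\in\mathcal K$. Now let $m\le q-2$ and suppose that $R_{m+1}\in\mathcal K$. Then $uR_{m+1}$ is convex and belongs to $\mathcal K$. Hence $1/R_m$ is concave, $T_m=T_{m+1}/R_m$ is log-concave, and $R_m\in\mathcal K$. This proves the claim by induction.

For integer $j$, it follows that $P=T_0T_1$ is log-concave. For half-integer $j$ we have $P=T_{1/2}^2(1-w_0\,uR_{1/2}^2)$, and it suffices that $w_0\,uR_{1/2}^2$ be convex. If $a=0$, then $w_0=0$. If $|a|=|b|$, then $R_{1/2}$ is constant. If $|a|>|b|$, then $q>\frac12$ and $R_{1/2}^2\in\mathcal K$. The lemma now follows from (\ref{int}). $\Box$
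\medskip

It remains to treat half-integer $j$ with $|a|<|b|$. Here $w_0\ge0$ and $w_k<0$ for $1\le k<n$. Put $Z_m=T_m(u)/T_m(0)$ and $g_k=|w_k|/(d_{k-1/2}d_{k+1/2})$. Then
\begin{equation}\label{Z}
\frac{P(u)}{P(0)}=Z_{1/2}^2-ug_0Z_{3/2}^2,\qquad Z_m=Z_{m+1}+ug_{m+1/2}Z_{m+2}.
\end{equation}

\medskip
{\sf [Lemma 3]} Let $j\ge\frac52$ be a half-integer and let the state (\ref{state}) satisfy $|a|<|b|$. If $j=\frac52$, $b>0$ and $|a|>\frac23b$, then $E$ is concave. In all other cases $E(u)\ge E(0)$ on $[0,1]$.

{\it Proof.} Both assertions are unchanged when $(t,a,b)$ is multiplied by a positive constant, so we take $b=\pm1$. For $b=1$, the conditions $r_{j\pm1}\ge0$ in (\ref{pos}) imply
\begin{equation}\label{abound}
|a|\le\tfrac12+t/j .
\end{equation}

{\it Case 1: $b=-1$.} The condition $r_j\ge0$ gives $d_{1/2}>n^2-2$, and $d_m\le d_{1/2}$ for all $m$. Since $n\ge3$,
\[
g_0\le\frac{n^2}{4d_{1/2}^2}<\frac12,\qquad g_2\ge\frac{3(n^2-4)}{4d_{1/2}^2}\ge g_0 .
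\]
By (\ref{Z}), $Z_{1/2}\ge Z_{3/2}\ge1+ug_2$. Hence $P(u)/P(0)\ge(1+ug_0)^2(1-ug_0)\ge1$, and (\ref{int}) gives $E(u)\ge E(0)$.

{\it Case 2: $b=1$, $n=3$, $|a|>\frac23$.} By (\ref{abound}), $d:=d_{1/2}\ge\frac23$. From (\ref{dw}),
\[
\frac{g_1}{g_2}=\frac{8(1-a^2)(d+6)}{5(4-a^2)d}\le\frac{d+6}{4d}\le\frac52,\qquad
\frac{g_0}{g_1}=\frac{9a^2(d+2)}{8(1-a^2)d}\ge\frac{9(d+2)}{10d}.
\]
Write $P(u)/P(0)=Z^2W$, where $Z=1+ug_2$ and $W=(1+ug_1/Z)^2-ug_0>0$. Then
\[
W'=\frac{2g_1(Z+ug_1)}{Z^3}-g_0,\qquad
W''=\frac{2g_1[g_1-2g_2-2ug_2(g_1+g_2)]}{Z^4}.
\]
If $g_1\le2g_2$, then $W$ is concave and $P$ is log-concave. Otherwise $d<\frac67$, and so $g_0>3g_1$. The bound $g_1\le\frac52g_2$ gives $W''\le g_1g_2/Z$ and $Z+ug_1\le\frac76Z^3$. The latter implies $|W'|\ge\frac23g_1$. Therefore
\[
W(\log P)''=W''-\frac{W'^2}{W}-\frac{2g_2^2W}{Z^2}\le W''-\frac{2\sqrt2\,g_2|W'|}{Z}<0 .
\]
So $P$ is log-concave for every $\tau$, and $E$ is concave.

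{\it Case 3: the remaining states with $b=1$.} Let $a_0=\frac23$ for $n=3$ and $a_0=1$ for $n\ge4$. Then $|a|\le\bar a(t):=\min\{a_0,\frac12+t/j\}$. Write $\sigma_u=Q_u+V$, with $V=a\sqrt uJ_z$ and $Q_u=t+\cos^2\theta J_x^2+\sin^2\theta J_y^2>0$. Lemma 2 with $a=0$ gives
\begin{equation}\label{gain}
S(Q_u)\ge E(0)+u\Gamma(t),\qquad \Gamma(t)=S\big(t+\tfrac12(J_x^2+J_y^2)\big)-S(t+J_x^2).
\end{equation}

We now bound the entropy lost by adding $V$. Frenkel \cite{frenkel} proved that, for $Q>0$, Hermitian $V$ and $p\ge2$,
\[
\kappa_p:=-\frac1{p!}\frac{d^p}{dy^p}S(Q+yV)\Big|_{y=0}=\int_{-\infty}^{\infty}\frac{N(y)\,dy}{|y|\,y^p},
\]
where $N(y)$ is the trace of the negative part of $Q+yV$. Take $Q=Q_u$. A rotation by $\pi$ about the $x$ axis fixes $Q_u$ and reverses $V$, so $S(Q_u+yV)$ and $N(y)$ are even in $y$. Moreover $N$ is convex and vanishes on $[-1,1]$. Thus $N(y)=\int_{z\ge1}(|y|-z)_+\,d\omega(z)$ for a positive measure $\omega$, and for even $p$,
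\[
\kappa_p=\frac{2}{p(p-1)}\int z^{1-p}\,d\omega(z)\le\frac{2\kappa_2}{p(p-1)} .
\]
The Taylor series of $S(Q_u+yV)$ converges for $|y|<1$. Summing it and letting $y\to1$, we find $S(Q_u)-E(u)\le2\kappa_2\log2$.

Frenkel's formula also shows that $\kappa_2$ is convex in $Q$. So $\kappa_2$ is at most its common value at $Q=t+J_x^2$ and $Q=t+J_y^2$. By second-order perturbation theory this value is $a^2u\Lambda(t)$, where
\begin{equation}\label{Lambda}
\Lambda(t)=\frac{n^2}{4t+1}+\sum_{k=1}^{n-1}\frac{n^2-k^2}{4k}\log\frac{t+(k+\frac12)^2}{t+(k-\frac12)^2}.
\end{equation}
Together with (\ref{gain}) this gives
\[
E(u)-E(0)\ge u\,[\Gamma(t)-\ell(t)],\qquad \ell(t)=2\,\bar a(t)^2\Lambda(t)\log2 .
\]
It remains to prove the scalar inequality $\ell(t)\le\Gamma(t)$ for $t\ge0$.

Taylor's formula with integral remainder gives $\Gamma(t)=\int_0^\infty\mu(x)\,dx/(t+x)$, where
\[
\mu(x)=\tr(J_x^2-x)_+-\tr\big(\tfrac12(J_x^2+J_y^2)-x\big)_+\ge0
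\]
by convexity. So $\Gamma$ is convex and decreasing. The mass $M$ and the mean $\xi$ of $\mu$ are obtained from the traces of the squares and cubes of the two operators. Jensen's inequality then yields
\[
\Gamma(t)\ge\Gamma_0(t):=\frac{M}{t+\xi},\qquad M=\frac{n(n^2-1)(4n^2-1)}{60},\qquad \xi=\frac{3n^2-5}{7}+\frac14 .
\]
Similarly $\Lambda(t)=\int d\nu(x)/(t+x)$. Here $\nu$ spreads the mass $(n^2-k^2)/4$ uniformly between $(k-\frac12)^2$ and $(k+\frac12)^2$, for each integer $k$ with $|k|<n$. Its mean is $\frac{n^2-1}5+\frac14<\xi$. Let $t_0=j(a_0-\frac12)$ be the point where $\bar a$ becomes constant. We use two facts.

(i) The function $\ell$ is convex on $[0,t_0]$ and on $[t_0,\infty)$, because $y^2/(t+x)$ is jointly convex in $(y,t)$.

(ii) If $\ell(t_1)\le\Gamma_0(t_1)$ for some $t_1\ge t_0$, then $\ell\le\Gamma_0$ on $[t_1,\infty)$. Indeed,
\[
\frac{d}{dt}\big[(t+\xi)\Lambda(t)\big]=\int\frac{x-\xi}{(t+x)^2}\,d\nu\le\frac{1}{(t+\xi)^2}\int(x-\xi)\,d\nu\le0 .
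\]

Let $n\ge5$, so that $t_0=\frac n2-\frac14\ge\frac94$. The logarithmic mean is at least the geometric mean, and hence
\[
4\Lambda(t)\le\frac{n^2}{t+\frac14}+2\sum_{k=1}^{n-1}\frac{n^2-k^2}{t+k^2-\frac14}.
\]
At $t=0$ the sum telescopes and gives $\Lambda(0)\le2n^2-n$. At $t=t_0$ we use
\[
\sum_{k=1}^{n-1}\frac1{k^2+2}\le\frac12+\sum_{k=3}^{n-1}\frac1{k^2-\frac14}\le\frac9{10}-\frac1n ,
\]
which gives $4\Lambda(t_0)\le2n+2(n^2+2)(\frac9{10}-\frac1n)-2(n-1)\le2n^2-n$. So both $\ell(0)$ and $\ell(t_0)$ are at most $\frac12(2n^2-n)\log2$. On the other hand,
\[
\frac{\Gamma_0(t_0)}{2n^2-n}=\frac{7(2n+1)}{30}\cdot\frac{n-1}{6n-5}\cdot\frac{n+1}{n+2}\ge\frac{44}{125}>\frac{\log2}{2},
\]
since each factor increases with $n$. By (i), $\ell\le\Gamma_0(t_0)\le\Gamma$ on $[0,t_0]$. By (ii), $\ell\le\Gamma$ on $[t_0,\infty)$.

For $n=3,4$ we use the tangent line $\Gamma_1(t)=\Gamma(t_0)+\Gamma'(t_0)(t-t_0)\le\Gamma(t)$. The two operators in (\ref{gain}) have eigenvalues $t+\frac12[j(j+1)-m^2]$ and $t+m^2$. Thus $\Gamma'(t_0)=-2\log\frac{77}{32}$ for $n=3$, and $\Gamma'(t_0)=-2\log\frac{4199}{2048}$ for $n=4$. Substitution in (\ref{gain}) and (\ref{Lambda}) gives, to two decimals,
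\[
\begin{array}{ccc|ccc|ccc|c}
n&t_0&t_1&\ell(0)&\ell(t_0)&\ell(t_1)&\Gamma_1(0)&\Gamma_1(t_0)&\Gamma_1(t_1)&\Gamma_0(t_1)\\ \hline
3&5/12&1&4.86&4.14&2.60&5.11&4.38&3.35&3.19\\
4&7/4&3&9.07&8.27&5.78&11.28&8.77&6.97&6.71
\end{array}
\]
By (i), $\ell\le\Gamma_1$ on $[0,t_1]$. By (ii), $\ell\le\Gamma_0$ on $[t_1,\infty)$. $\Box$
\medskip

At the two endpoints, $\sigma_u$ is diagonal in the eigenbasis of $J_x$ and of $J_z$, respectively. Its eigenvalues are
\begin{equation}\label{spectra}
p^{N}_m=t+bm^2,\qquad p^{C}_m=t+am+\frac b2\,[j(j+1)-m^2],\qquad m=-j,\dots,j .
\end{equation}
Let $H_N=E(0)$ and $H_C=E(1)$ be the Shannon entropies of these two distributions. We arrive at the main result.

\medskip
{\sf [Theorem]} Let $\rho$ be the $SU(2)$-invariant state (\ref{state}), with parameters (\ref{tab}).

(a) For every $j\ge1$ with $j\ne\frac32$,
\begin{equation}\label{main}
C(\rho)=\log(2j+1)-\min\{H_N,H_C\}.
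\end{equation}
If $H_N\le H_C$, the von Neumann measurement in the basis $e_x,e_y,e_z$ is optimal. If $H_C\le H_N$, the POVM formed by the six coherent states along $\pm x,\pm y,\pm z$ is optimal.

(b) For $j=\frac32$, $C(\rho)=\log4-\min_{0\le u\le1}E(u)$, where $E(u)$ is the entropy of the four numbers
\begin{equation}\label{three}
t+\frac{5b}4+\frac{\varepsilon a\sqrt u}2\pm\sqrt{b^2-\varepsilon ab\sqrt u+u\Big(a^2-\frac{3b^2}4\Big)},\qquad\varepsilon=\pm1 .
\end{equation}
Formula (\ref{main}) holds if $|a|\ge|b|$. On a nonempty open set of invariant states, however, $C(\rho)$ is strictly larger than the right-hand side of (\ref{main}).

{\it Proof.} (a) By Lemmas 2 and 3, the minimum of $E$ is attained at $u=0$ or $u=1$. Now apply Lemma 1. The two measurements are (\ref{povm}) with $\theta=0$ and $\theta=\pi/4$.

(b) For $j=\frac32$, Eq.~(\ref{fact}) factorizes as
\[
P=\prod_{\varepsilon=\pm1}\big[(d_{1/2}+\varepsilon a\sqrt u)\,d_{3/2}-\tfrac34u(a^2-b^2)\big].
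\]
Its roots in $-\tau$ are the numbers (\ref{three}). The case $|a|\ge|b|$ follows from Lemma 2.

For the last claim, rescale so that $b=1$, and take $0\le a<1$ and $t$ large. By (\ref{pos}), these parameters describe a state of full rank after normalization. Equation (\ref{Z}) becomes $P(u)/P(0)=1+hu+g_1^2u^2$, with $h=2g_1-g_0$. Writing $d=t+\tau$, we have, uniformly in $a$,
\[
g_1=\frac{3(1-a^2)}{4d^2}+O(d^{-3}),\qquad h=\frac{3-5a^2}{2d^2}+O(d^{-3}).
\]
By (\ref{int}), $E(1)-E(0)=(3-5a^2)/(2t)+O(t^{-2})$. So for every large $t$ there is an $a$ with $E(1)=E(0)$, and it satisfies $a^2=\frac35+O(1/t)$. For this $a$,
\[
(\log P)''=\frac{2g_1^2(1+hu+g_1^2u^2)-(h+2g_1^2u)^2}{(1+hu+g_1^2u^2)^2}=\frac{\frac9{50}+O(1/t)}{d^4}>0
\]
for all $\tau>0$ and $u\in[0,1]$. Thus $E$ is strictly convex with equal endpoint values, and $E(\frac12)<\min\{E(0),E(1)\}$. This inequality persists for nearby states by continuity. $\Box$
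\medskip

For $j\ne\frac32$, the Theorem gives the quantum discord as
\begin{equation}
D(\rho)=\log3+\sum_{L=j-1}^{j+1}F_L\log\frac{F_L}{2L+1}+\min\{H_N,H_C\}.
\end{equation}
The $SU(2)$-covariant channels from spin 1 to spin $j$ are exactly the maps $\varrho\mapsto3\tr_B[\rho(I\otimes\varrho^T)]$, with $\rho$ as in (\ref{state}) and the transpose taken in the Cartesian basis. Their minimum output entropy is therefore $\min\{H_N,H_C\}$, and their one-shot Holevo capacity is (\ref{main}). For $j=\frac32$, part (b) gives covariant channels whose minimum output entropy is not attained at any eigenstate of a spin component. For separable $\rho$, the quantity $C(\rho)$ is also the one-way distillable common randomness \cite{dw}.

The choice between the two measurements is governed by the ratio $|a/b|$. For fixed $t$ and $b$, the entropy $H_N$ does not depend on $a$, while $H_C$ is even and strictly concave in $a$. So there is at most one switch as $|a|$ grows, and it goes from the nematic to the coherent measurement. Near the maximally mixed state, (\ref{int}) gives $H_C-H_N=-(2j+1)\sum_kw_k$ to second order in $a$ and $b$. To this order the switch occurs at $20a^2=(2j-1)(2j+3)b^2$.

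For example, the state with $F_j=1$ is the vertex of the family not covered by \cite{ls}. It has $t=0$ and $a=-b/2$. For integer $j$, every $w_k$ is nonpositive, so $P$ is nondecreasing in $u$. For half-integer $j\ge\frac52$, Lemma 3 applies. In both cases the nematic measurement is optimal, with $p_m^N=3m^2/[j(j+1)(2j+1)]$.

When the coherent measurement is strictly better than the nematic one, no projective measurement is optimal.

\medskip
{\sf [Corollary]} If $j\ne\frac32$ and $H_C<H_N$, then every von Neumann measurement on $B$ satisfies
\[
\chi\le C(\rho)-\tfrac19(H_N-H_C).
\]

{\it Proof.} Since $E(1)<E(0)$, Lemmas 2 and 3 show that $E$ is concave. Thus $E(u)\ge H_C+(1-u)(H_N-H_C)$. It suffices to consider an orthonormal basis $\psi_1,\psi_2,\psi_3$, whose outcomes have probability $\frac13$ each. The matrix $G_{ik}=\psi_i^T\psi_k$ is symmetric and unitary, and $1-u_i=|G_{ii}|^2$. By the Cauchy--Schwarz inequality, it is enough to show that $\sum_i|G_{ii}|\ge1$.

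This is a special case of a theorem of Thompson \cite{thompson}, and it can be seen directly. If an off-diagonal entry vanishes, orthogonality of the rows forces $|G_{ii}|=1$ for some $i$. Otherwise, choose the phases of the $\psi_i$ so that the off-diagonal entries are real. Then $G=R+i\Delta$, with $R$ real symmetric and $\Delta$ real diagonal. Unitarity gives $[R,\Delta]=0$ and $R^2+\Delta^2=I$. Hence $\Delta=\delta I$ and $R^2=(1-\delta^2)I$. The dimension is odd, so $(\tr R)^2\ge1-\delta^2$, and therefore $|\tr G|\ge1$. $\Box$

\section{Conclusion}

We have extended the calculation of the Holevo quantity of $SU(2)$-invariant states from a measured spin $\frac12$ to a measured spin 1, including the maximization over all POVMs. For every $j\ne\frac32$, the maximum is found by comparing the entropies of the two explicit distributions (\ref{spectra}). For $j=\frac32$, it is given by a one-variable minimization whose solution can lie strictly between the nematic and the coherent states. The same formulas give the quantum discord and the minimum output entropy of all covariant channels from spin 1 to spin $j$. We have not treated measurements on the spin-$j$ subsystem, or collective measurements on many copies of an entangled state.

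\end{document}
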